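# Domains with the Same Null Variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null variety of a bounded domain in $\mathbf R^n$ is the set of complex zeros of the Fourier transform of its characteristic function. Kobayashi asked whether it determines the domain up to translation, and proved that it does for smooth strictly convex plane domains. It is shown here that the answer is negative in general. For every $n\ge3$ there are arbitrarily many pairwise non-congruent $C^\infty$ domains, all diffeomorphic to a ball, with the same null variety. In the plane there are such families of simple polygons. In the other direction, and with no convexity assumption, the answer is shown to be positive among domains with connected smooth algebraic boundary in every dimension, and among plane domains bounded by an analytic Jordan curve.

## 1. Introduction

In 1929 Pompeiu asked for which plane sets $\Omega$ a continuous function is determined by its integrals over all congruent copies of $\Omega$. Brown, Schreiber and Taylor [BST] found that the answer depends only on the entire function
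$$F_\Omega(\zeta)=\int_\Omega e^{-i(x,\zeta)}\,dx\qquad(\zeta\in\mathbf C^n),$$
and in fact only on its set of zeros
$$N(\Omega)=\{\zeta\in\mathbf C^n : F_\Omega(\zeta)=0\}.$$
This set is called the *null variety* of $\Omega$. Its real points are also related to the eigenvalues of the Laplacian [BLP].

A translation of $\Omega$ multiplies $F_\Omega$ by an exponential and leaves $N(\Omega)$ unchanged. In [K1] and [K2], Kobayashi raised the converse question: *does $N(\Omega)$ determine the bounded domain $\Omega$ up to translation?* He found the asymptotic shape of $N(\Omega)$ when $\Omega$ is smooth and strictly convex, and deduced a positive answer for such domains in the plane. Bianchi [B] extended the asymptotics to convex bodies of finite smoothness and applied them to the covariogram problem. These results rely on convexity. We know of no published counterexample with connected smooth boundary, and of no corresponding uniqueness theorem for non-convex domains.

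If the zeros are given together with their multiplicities, Hadamard's theorem recovers $F_\Omega$ up to an exponential factor. So the question is about multiple zeros. For disconnected sets these are easy to produce. The polynomials $1+z^3$ and $(1+z)(1+z^3)$ have the same roots. Hence two small equal balls centred at the points $0,3$ of a line have the same null variety as four such balls centred at $0,1,3,4$. Such uses of polynomial factorization are familiar from the theory of homometric sets [RS]. The difficulty is to obtain a boundary that is both connected and smooth, since whatever is added to join the balls must have a Fourier transform divisible by the same polynomial.

We fix the terminology in Section 2. In Section 3 we construct the counterexamples: first polygons in the plane, and then smooth balls in every dimension $n\ge3$ (Theorem 3.2.1). In Section 4 we show that two domains with the same null variety have the same convex hull, up to translation, if multiple zeros are rare on sufficiently many lines. In Section 5 we verify this condition for connected algebraic boundaries in every dimension and for analytic Jordan curves, and obtain uniqueness in these classes (Theorem 5.1). Two classes remain undecided: $C^\infty$ Jordan domains in the plane, and domains with analytic but non-algebraic boundary for $n\ge3$. The Appendix states the facts about plurisubharmonic functions that are used.

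## 2. The basic definitions

Throughout, $n\ge2$, and $(\cdot,\cdot)$ is the scalar product of $\mathbf R^n$, extended bilinearly to $\mathbf C^n$. A *domain* is a non-empty bounded connected open set. It is *smooth* if it is the interior of a compact $C^\infty$ submanifold with boundary. A smooth domain is *analytic* if its boundary is a real analytic hypersurface. An analytic domain is *algebraic* if some non-zero polynomial vanishes on its boundary.

We use the notation $F_E$ for any bounded measurable set $E$. If $e$ is the first coordinate vector, then
$$F_{E+ke}(\zeta)=z^kF_E(\zeta),\qquad z=e^{-i\zeta_1}\quad(k\in\mathbf Z).\tag{1}$$

Let $h_\Omega(\xi)=\sup_{x\in\Omega}(x,\xi)$ be the support function of a domain $\Omega$. Since $F_\Omega(iR\xi)=\int_\Omega e^{R(x,\xi)}dx$, we have
$$|F_\Omega(\zeta)|\le F_\Omega(0)\,e^{h_\Omega(\operatorname{Im}\zeta)},\qquad \lim_{R\to+\infty}\frac1R\log F_\Omega(iR\xi)=h_\Omega(\xi)\quad(\xi\in\mathbf R^n).\tag{2}$$

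**Definition.** *A vector $\xi\in\mathbf R^n\setminus\{0\}$ is* simple *for $\Omega$ if the number of multiple zeros of $t\mapsto F_\Omega(t\xi)$ in the disc $|t|\le R$, counted with multiplicity, is $o(R)$ as $R\to\infty$. The domain $\Omega$ is* asymptotically simple *if its simple vectors contain a set of positive Lebesgue measure.*

The simple vectors form a cone, so it is enough to examine unit vectors.

## 3. Non-congruent domains with the same null variety

We start with polygons, where the pieces can simply be laid against each other.

### 3.1. Case of polygons in the plane

Let $p\ge5$ be a prime and $L=(p-1)!$. For an integer $a$ with $p/2<a<p$, consider the $2L$ translates of the brick $[0,a]\times[0,1]$ by the vectors
$$(pj,0),\qquad (pj+p/2,1)\qquad(0\le j<L).$$
Bricks in the same row are disjoint. Taken from left to right, each brick shares a segment of length $a-p/2$ with the next one, which lies in the other row. So the interior $\Omega_a$ of their union is a simple polygon, of area $2La$. Its Fourier transform is
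$$F_{\Omega_a}(\zeta)=\frac{1-e^{-ia\zeta_1}}{i\zeta_1}\cdot\sum_{j=0}^{L-1}e^{-ipj\zeta_1}\cdot\bigl(1+e^{-i(p\zeta_1/2+\zeta_2)}\bigr)\frac{1-e^{-i\zeta_2}}{i\zeta_2}.$$

Only the first factor depends on $a$. It vanishes when $\zeta_1=2\pi k/a$ with $k$ a non-zero integer. The values of $k$ divisible by $a$ give the set $2\pi\mathbf Z\setminus\{0\}$, which is independent of $a$. For the other values, $e^{-ip\zeta_1}$ is an $L$-th root of unity different from $1$, so the second factor vanishes too. Hence *the $(p-1)/2$ polygons $\Omega_a$ have different areas and the same null variety.*

### 3.2. Case of smooth domains in $\mathbf R^n$ $(n\ge3)$

If the corners of the bricks are rounded, cusps appear where two bricks part. Smooth examples need a different construction.

**Theorem 3.2.1.** *Let $n\ge3$ and $m\ge2$. There are $m$ pairwise non-congruent smooth domains in $\mathbf R^n$ that have the same null variety and whose closures are diffeomorphic to the closed ball.*

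**Remark.** The domains will be assembled from the same finite collection of pieces, moved by translations. In particular they have equal volumes.

**Structure of the proof.**

*Step 1.* We find $m$ polynomials $P$ that have different degrees and the same set of roots, and whose non-zero coefficients alternate between $1$ and $-1$.

*Step 2.* To each $P$ we attach a tree with vertices in $\mathbf Z$ and three kinds of edges. The generating function of its vertices, and that of each kind of edge, is $P$ times a polynomial independent of $P$.

*Step 3.* We replace the vertices by balls and the edges by handles. The Fourier transform of the resulting domain is $P(e^{-i\zeta_1})$ times a function independent of $P$. The hypothesis $n\ge3$ is used here to keep the handles apart.

### 3.3. Construction of the trees

Call a polynomial *alternating* if it has the form
$$P(z)=1-z^{r_1}+z^{r_2}-\dots+z^{r_{2l}},\qquad 0<r_1<\dots<r_{2l}.$$

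**Lemma 3.3.1.** *Let $\Phi(z)=1-z+z^2$. The polynomials*
$$P_j(z)=\Phi(z^{5^j})\,\Phi(z^{5^m})\qquad(0\le j<m)$$
*are alternating, have distinct degrees, and have the same set of roots.*

**Proof.** Put $A(z)=\Phi(z^{5^j})$. Then $P_j=A-z^{5^m}A+z^{2\cdot5^m}A$. Since $\deg A=2\cdot5^j<5^m$, the three groups of terms do not interlace, so the nine signs alternate. The degree of $P_j$ is $2\cdot5^j+2\cdot5^m$.

The roots of $\Phi$ are the two primitive sixth roots of unity, and $w\mapsto w^5$ interchanges them. So every root of $\Phi(z^{5^j})$ is a root of $\Phi(z^{5^m})$. Thus the roots of $P_j$ are exactly those of $\Phi(z^{5^m})$. $\diamond$

Let $P$ be alternating, of degree $D$. The partial sums of its coefficients are $0$ or $1$, so
$$\frac{P(z)}{1-z}=\sum_{s\in S}z^s,$$
where $S$ is a set of non-negative integers containing $0$ and every integer $\ge D$.

In this subsection all intervals are intervals of integers. If $a<b$ and $b-a\ge D$, then $S+b\subset S+a$, and we put
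$$S[a,b)=(S+a)\setminus(S+b).$$
Then
$$\sum_{s\in S[a,b)}z^s=P(z)\,(z^a+z^{a+1}+\dots+z^{b-1}).\tag{3}$$
Since $P(1)=1$, this set has $b-a$ elements. Its least element is $a$, its greatest is $b+D-1$, and it contains $[a+D,b)$.

Fix an integer $L\ge2$ with $L>D$. Let $\Gamma_P$ be the graph with vertex set $V=S[0,5L)$ that has, for each $t\in\{1,2,3\}$ and each $w\in W_t$, one edge from $w$ to $w+d_t$, where
$$\begin{aligned}
W_1&=S[L,4L), & d_1&=1,\\
W_2&=S[0,L), & d_2&=2L,\\
W_3&=S[4L+1,5L), & d_3&=-2L.
\end{aligned}$$

**Lemma 3.3.2.** *Both ends of each edge lie in $V$, and $\Gamma_P$ is a tree.*

**Proof.** By (3) we have two partitions
$$V=W_2\sqcup W_1\sqcup S[4L,5L),\qquad V=S[0,L+1)\sqcup(W_1+1)\sqcup W_3.\tag{4}$$
So $W_1$, $W_1+1$, $W_2$ and $W_3$ lie in $V$. Since $W_1\supset[2L,4L)$, the interval $I=[2L,4L]$ lies in $V$, and its points are joined in a path by edges of the first kind. Moreover $W_2\subset[0,2L)$ and $W_3\subset(4L,6L)$. Hence $W_2+d_2$ and $W_3+d_3$ lie in $I$. This proves the first assertion.

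Let $v\in V$ and $v<2L$. By the first partition in (4), either $v\in W_2$, and $v$ is joined to a point of $I$, or $v\in W_1$, and $v$ is joined to $v+1$. Repeating this, we reach $I$ in finitely many steps.

Let $v\in V$ and $v>4L$. By the second partition, either $v\in W_3$, and $v$ is joined to a point of $I$, or $v\in W_1+1$, and $v$ is joined to $v-1$. Again we reach $I$.

So $\Gamma_P$ is connected. It has $5L$ vertices and $3L+L+(L-1)=5L-1$ edges, and is therefore a tree. $\diamond$

### 3.4. Proof of Theorem 3.2.1

Choose one integer $L$ greater than the degrees of all the polynomials of Lemma 3.3.1. We construct a ball and three handles that depend only on $L$.

Write $x=(x_1,x')$ with $x'\in\mathbf R^{n-1}$. Let $B$ be the closed ball in $\mathbf R^n$ of radius $1/4$ about the origin. Since $n-1\ge2$, there are three disjoint smooth embedded arcs
$$\beta_t:[0,1]\longrightarrow\{x':1/4\le|x'|\le1/2\}\qquad(t=1,2,3)$$
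that meet the sphere $|x'|=1/4$ exactly at their end points and are radial near them. Let $\lambda:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Put
$$\gamma_t(s)=\bigl(d_t\lambda(s),\beta_t(s)\bigr).$$
This arc runs from $\partial B$ to $\partial B+d_te$. Near each end it is a straight segment normal to the sphere, and apart from its ends it misses all the balls $B+ke$, $k\in\mathbf Z$. The arcs $\gamma_t+ke$, for $t=1,2,3$ and $k\in\mathbf Z$, are pairwise disjoint. Indeed, the $x'$-coordinate of a point on one of them determines $t$ and $s$, and its $x_1$-coordinate then determines $k$.

We thicken $\gamma_t$ to a compact handle $H_t$. Away from the ends, $H_t$ is the tube of small radius $\varepsilon$ about $\gamma_t$. Near an end, let $u$ be the coordinate along the normal segment, measured from the centre of the ball, and let $\rho$ be the distance from this axis. In the $(u,\rho)$ half-plane take a smooth embedded curve with the following properties:

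- it leaves the circle $u^2+\rho^2=1/16$ at $\rho=2\varepsilon$, $u>0$, in the direction of decreasing $\rho$, with contact of infinite order;
- it then stays outside the circle, in the region $u>0$, $\varepsilon\le\rho\le2\varepsilon$;
- it coincides with the line $\rho=\varepsilon$ for $u\ge1/4+\varepsilon$.

Near this end, $H_t$ is the solid bounded by the hypersurface obtained by rotating the curve about the axis and by the cap $\rho\le2\varepsilon$ of the sphere.

For small $\varepsilon$, the sets $H_t+ke$ are pairwise disjoint, and each meets the balls only in its two caps. This follows from compactness, since only finitely many translates come near a given arc. Attaching a handle to its two balls leaves the boundary smooth, whichever other handles are present.

For each polynomial $P$ of Lemma 3.3.1, let $\Omega_P$ be the interior of
$$\bigcup_{v\in V}(B+ve)\ \cup\ \bigcup_{t=1}^3\ \bigcup_{w\in W_t}(H_t+we).$$
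By Lemma 3.3.2, both end balls of every handle are present, and the balls are joined in the pattern of a tree. So $\Omega_P$ is a smooth domain. Its closure is an iterated boundary connected sum of closed balls, and hence is diffeomorphic to a closed ball.

The pieces overlap in sets of measure zero. By (1) and (3), with $z=e^{-i\zeta_1}$,
$$F_{\Omega_P}(\zeta)=P(z)\,G(\zeta),$$
where
$$G=F_B\sum_{k=0}^{5L-1}z^k+F_{H_1}\sum_{k=L}^{4L-1}z^k+F_{H_2}\sum_{k=0}^{L-1}z^k+F_{H_3}\sum_{k=4L+1}^{5L-1}z^k.$$
The entire function $G$ does not depend on $P$, and neither does the set of roots of $P$. So the $m$ domains $\Omega_P$ have the same null variety.

Finally, the extreme vertices of $\Gamma_P$ are $0$ and $5L+\deg P-1$. So the projection of $\Omega_P$ on the first axis has length $\ell=5L+\deg P-1/2$. Since $|x'|\le1$ on $\Omega_P$,
$$\ell\le\operatorname{diam}\Omega_P\le\sqrt{\ell^2+4}<\ell+1.$$
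The degrees are distinct integers, so the diameters are distinct. $\diamond$

## 4. Reduction of the uniqueness problem to multiple zeros on lines

The examples above have many multiple zeros. We now show that a sparse set of multiple zeros cannot change the convex hull. The argument uses the method of indicator functions, for which see [LG].

**Lemma 4.1.** *Let $A$ be entire on $\mathbf C^n$, with $A(0)=1$, and put*
$$J(\zeta)=\frac1{2\pi}\int_0^{2\pi}\log|A(e^{i\theta}\zeta)|\,d\theta.$$
*Suppose that $J(\zeta)\le C|\zeta|$ for all $\zeta$, and that $J(k\xi)=o(k)$ for all $\xi$ in a set $E\subset\mathbf R^n$ of positive measure. Let $a_k(\zeta)=k^{-1}\log|A(k\zeta)|$. Then $\Delta a_k\to0$ in the sense of distributions as $k\to\infty$ through the integers.*

**Proof.** The function $J$ is plurisubharmonic. By Jensen's formula, $J(\lambda\zeta)$ is a non-negative non-decreasing function of $|\lambda|$. Put $J_k(\zeta)=J(k\zeta)/k$ and $w=\limsup J_k$, and let $w^*$ be the upper semicontinuous regularization of $w$. By (A2) of the Appendix, $w^*$ is plurisubharmonic. The monotonicity of $J$ gives
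$$0\le w^*(\zeta)\le C|\zeta|,\qquad w^*(\lambda\zeta)=|\lambda|\,w^*(\zeta)\quad(\lambda\in\mathbf C).$$

Suppose that $w^*\not\equiv0$. By (A3), $\log w^*$ is plurisubharmonic, so the zero set of $w^*$ is pluripolar. But $w=0$ on $E$, and $w=w^*$ outside a pluripolar set. Then $E$ has measure zero by (A2), a contradiction.

So $J_k\to0$ pointwise and locally boundedly, and therefore $\Delta J_k\to0$. For a radial test function $\chi$, rotation invariance gives $\langle\Delta a_k,\chi\rangle=\langle\Delta J_k,\chi\rangle$. Since the $\Delta a_k$ are positive measures, they tend to zero. $\diamond$

**Theorem 4.2.** *Let $\Omega$ and $\Omega'$ be asymptotically simple domains with $N(\Omega)=N(\Omega')$. Then their convex hulls are translates of each other.*

**Proof.** Write $F=F_\Omega$ and $\widetilde F=F_{\Omega'}$. Every divisor on $\mathbf C^n$ is principal. So there are entire functions $A$ and $\widetilde A$ whose divisors are the positive and the negative part of $\operatorname{div}F-\operatorname{div}\widetilde F$. As $F(0)$ and $\widetilde F(0)$ are non-zero, we may take $A(0)=\widetilde A(0)=1$.

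The function $A$ divides $F$. By Jensen's formula and (2), the function $J$ of Lemma 4.1 satisfies
$$J(\zeta)\le\frac1{2\pi}\int_0^{2\pi}\log\frac{|F(e^{i\theta}\zeta)|}{F(0)}\,d\theta\le C|\zeta|.$$

Along each component of the zero set of $A$, the order of $F$ exceeds that of $\widetilde F$. The latter is at least $1$, because the null varieties are equal. So every zero of $t\mapsto A(t\xi)$ is a multiple zero of $t\mapsto F(t\xi)$, of at least the same order. If $\xi$ is simple for $\Omega$, Jensen's formula now gives $J(k\xi)=o(k)$. Thus Lemma 4.1 applies to $A$, and in the same way to $\widetilde A$.

Put $u_k(\zeta)=k^{-1}\log|F(k\zeta)|$, and define $\widetilde u_k$ and $\widetilde a_k$ similarly. Since $F\widetilde A$ and $\widetilde FA$ have the same divisor,
$$\Delta(u_k-\widetilde u_k)=\Delta a_k-\Delta\widetilde a_k\longrightarrow0.$$
By (2), $u_k$ and $\widetilde u_k$ are locally uniformly bounded above, and they tend to $0$ at the origin. By (A1), along a subsequence they converge in $L^1_{\rm loc}$ to subharmonic functions $u$ and $\widetilde u$. Then $u=\widetilde u+H$ almost everywhere, with $H$ harmonic. Both sides are subharmonic, so the equality holds everywhere.

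The first part of (2) gives $u(\zeta)\le h_\Omega(\operatorname{Im}\zeta)$ almost everywhere, and hence everywhere. The second part, with (A1), gives $u(i\xi)\ge h_\Omega(\xi)$. So $u(i\xi)=h_\Omega(\xi)$, and likewise $\widetilde u(i\xi)=h_{\Omega'}(\xi)$. Therefore
$$h_\Omega(\xi)-h_{\Omega'}(\xi)=H(i\xi)\qquad(\xi\in\mathbf R^n).$$
The left side is positively homogeneous of degree one, and the right side is differentiable at $0$. So both are linear. $\diamond$

## 5. Uniqueness for algebraic and analytic boundaries

**Theorem 5.1.** *Let $\Omega,\Omega'\subset\mathbf R^n$ be analytic domains with connected boundaries, and suppose that $N(\Omega)=N(\Omega')$. Then $\Omega'$ is a translate of $\Omega$ in each of the following cases:*

*(1) both domains are algebraic;*

*(2) $n=2$.*

As in [K1], we study $F_\Omega$ on the complex lines spanned by real vectors. For a strictly convex domain the leading term is a sum of two exponentials. In general there are more, and they can produce multiple zeros. We shall see that this forces a linear relation among three of the critical values, and then use the connectedness of the boundary.

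**Preliminaries.** Let $\Omega$ be a smooth domain, $M$ its boundary and $\nu$ the outer unit normal. Call $\xi\ne0$ *regular* if $x\mapsto(x,\xi)$ is a Morse function on $M$. By Sard's theorem applied to the Gauss map, the regular vectors form an open set of full measure. For such a vector, let $x_1,\dots,x_q$ be the critical points, $h_j=(x_j,\xi)$ the critical values, and $\kappa_j\ne0$ the Gauss curvature at $x_j$.

**Lemma 5.2.** *Let $\xi$ be a regular unit vector whose critical values are distinct.*

*(a) As $\operatorname{Re}t\to+\infty$, uniformly for bounded $\operatorname{Im}t$,*
$$t^{(n+1)/2}F_\Omega(t\xi)=\sum_{j=1}^qc_je^{-ith_j}+O(|t|^{-1}),\qquad c_j=b_j|\kappa_j|^{-1/2},$$
*where $b_j\ne0$ depends only on $n$, the Morse index of $x_j$, and the sign of $(\nu(x_j),\xi)$.*

*(b) The zeros of $t\mapsto F_\Omega(t\xi)$ lie in a horizontal strip.*

**Proof.** By the divergence theorem,
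$$F_\Omega(t\xi)=\frac it\int_Me^{-it(x,\xi)}(\nu,\xi)\,d\sigma(x).$$
Write $t=\tau+iy$. Part (a) is the stationary phase formula with large parameter $\tau$ and amplitude $e^{y(x,\xi)}(\nu,\xi)$.

For (b), let $y\ge1$, and let $h_1$ be the largest critical value. Split the integral with a cutoff that equals $1$ near $x_1$ and is supported in a chart where $(x,\xi)=h_1-|v|^2$. The part near $x_1$ is
$$e^{-ith_1}\int e^{it|v|^2}g(v)\,dv=e^{-ith_1}(\pi i/t)^{(n-1)/2}\bigl(g(0)+O(|t|^{-1})\bigr),$$
with $g(0)\ne0$, uniformly in the upper half-plane ([H], Lemma 7.7.3).

On the support of the other part, $(x,\xi)\le h_1-\delta$ for some $\delta>0$. Stationary phase in $\tau$ bounds that part by
$$Cy^K(1+|\tau|)^{-(n-1)/2}e^{y(h_1-\delta)}$$
for some constants $C$ and $K$. Since $|t|\le y(1+|\tau|)$, the first part dominates when $y$ is large, uniformly in $\tau$. For $y\le-1$, replace $\xi$ by $-\xi$. $\diamond$

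Call a vector $\xi$ as in Lemma 5.2 *resonant* if there are a non-empty set of indices $I$, distinct integers $k_j$ $(j\in I)$, and real numbers $h_*$ and $d$ such that
$$h_j=h_*+k_jd\quad(j\in I),\qquad \sum_{j\in I}c_jX^{k_j}\ \text{ has a multiple root }X\ne0.\tag{5}$$
The non-zero roots of a binomial are simple, so $I$ has at least three elements.

**Lemma 5.3.** *A regular unit vector that has distinct critical values and is not resonant is simple.*

**Proof.** Following Ritt [R], we treat the exponential sum as a Laurent polynomial. Let $\omega_1,\dots,\omega_r$ be a basis of the additive group generated by the $h_j$. Write $h_j=(\mu_j,\omega)$ with $\mu_j\in\mathbf Z^r$, and put $Q(Y)=\sum_jc_jY^{\mu_j}$.

*The polynomial $Q$ has no repeated factor.* Suppose that $Q=Q_1^2Q_2$, where $Q_1$ is not a monomial. Take an edge of the Newton polytope of $Q_1$, with primitive direction $\mu$. The linear forms whose maximum on that polytope is attained exactly on this edge fill a non-empty open subset of $\mu^\perp$. Choose one that vanishes on a difference $\mu_i-\mu_j$ only if that difference is parallel to $\mu$.

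With respect to this form, the leading part of $Q$ is a monomial times a polynomial in $X=Y^\mu$. Leading parts multiply, and that of $Q_1$ has at least two terms. So this polynomial in $X$ has a multiple non-zero root. This is (5) with $d=(\mu,\omega)$, contrary to hypothesis.

*Multiple zeros are exceptional on the torus.* Let $\mathcal D=\sum_l\omega_lY_l\,\partial/\partial Y_l$. If an irreducible $Q_1$ divides both $Q$ and $\mathcal DQ$, then it divides $\mathcal DQ_1$, since $Q$ has no repeated factor. Comparing Newton polytopes shows that $\mathcal DQ_1$ is a constant multiple of $Q_1$. Distinct monomials have distinct eigenvalues under $\mathcal D$, so $Q_1$ would be a monomial, which is a unit. Thus $Q$ and $\mathcal DQ$ are coprime, and their common zero set $Z\subset(\mathbf C^*)^r$ is empty or has dimension at most $r-2$.

For $\theta$ in the unit torus $\mathbf T^r$, put
$$f_\theta(t)=Q(\theta_1e^{-it\omega_1},\dots,\theta_re^{-it\omega_r}).$$
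None of these functions vanishes identically. Let $|\operatorname{Im}t|\le C$ be the strip of Lemma 5.2(b), and let $\Pi=[0,1]+i[-C,C]$. Let $\Sigma$ be the compact set of those $\theta$ for which $f_\theta$ has a multiple zero in $\Pi$.

The set $\Sigma$ lies in the image of $Z\times\mathbf C$ under the holomorphic map $(Y,t)\mapsto(Y_le^{it\omega_l})_l$. This image is covered by countably many complex submanifolds of dimension less than $r$, and each of these meets $\mathbf T^r$ in a null set. So $\Sigma$ has Haar measure zero.

*Counting.* Given $\eta>0$, choose an open neighbourhood $U$ of $\Sigma$ whose closure has measure less than $\eta$. Put $\varphi(t)=t^{(n+1)/2}F_\Omega(t\xi)$ and $\theta(s)=(e^{-is\omega_l})_l$. By Lemma 5.2(a),
$$\varphi(s+t)-f_{\theta(s)}(t)\longrightarrow0\qquad(s\to+\infty),$$
locally uniformly in $t$. By compactness of the torus and Hurwitz's theorem, for large $s$ the number of zeros of $\varphi$ in $s+\Pi$ is at most a constant $C_1$ independent of $\eta$.

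On $(\mathbf T^r\setminus U)\times\Pi$ the function $|f_\theta|+|f_\theta'|$ has a positive lower bound. So if $s$ is large and $\theta(s)\notin U$, none of the zeros in $s+\Pi$ is multiple. Integrating over $s$, we find that the number of multiple zeros with $0\le\operatorname{Re}t\le R$ is at most
$$O(1)+C_1\,\bigl|\{s\in[0,R]:\theta(s)\in U\}\bigr|.$$
By Weyl's equidistribution theorem this is at most $2C_1\eta R$ for large $R$. The zeros are symmetric under $t\mapsto-\bar t$, and $\eta$ is arbitrary. So $\xi$ is simple. $\diamond$

From now on $M$ is analytic and connected. On a small connected neighbourhood $\mathcal U$ of a regular vector, the critical points $x_j(\xi)$ and the critical values $h_j(\xi)$ are analytic functions. Since $\xi$ is normal to $M$ at $x_j$, we have $\nabla h_j=x_j$. So the functions $h_j$ are distinct, and their values are distinct for almost all $\xi\in\mathcal U$.

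**Proposition 5.4.** *An algebraic domain with connected boundary is asymptotically simple.*

**Proof.** The analytic functions on the connected manifold $M\times\mathbf R$ form an integral domain. Let $\lambda$ be the coordinate on $\mathbf R$, and let $p$ be a non-zero real polynomial of least degree that vanishes on $M$. Then $\nabla p\not\equiv0$ on $M$, and $\nu_i^2|\nabla p|^2=(\partial_ip)^2$ there. So the coordinates of $x$ and of $\nu$, together with $\lambda$, generate a field of transcendence degree at most $n$ over $\mathbf C$.

The $n+1$ components of $\bigl(\lambda\nu,\ \lambda(x,\nu)\bigr)$ therefore satisfy an irreducible polynomial relation $\Psi=0$. Taking $x=x_j(\xi)$ and $\lambda=\pm|\xi|$ with the appropriate sign, we get
$$\Psi\bigl(\xi,h_j(\xi)\bigr)=0\qquad(\xi\in\mathcal U,\ 1\le j\le q).$$
Since $\mathcal U$ is open, $\Psi$ involves its last variable. Thus the $h_j$ are roots of one irreducible polynomial over $\mathbf C(\xi_1,\dots,\xi_n)$.

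We now use an argument that is well known for conjugate algebraic numbers (see [S]). Suppose that
$$h_i=\alpha h_j+(1-\alpha)h_k\tag{6}$$
identically, with $i,j,k$ distinct and $\alpha\in(0,1)$ rational. The Galois group permutes the roots of $\Psi$ transitively, so every root is such a combination of two other roots. Choose a $\mathbf Q$-linear real-valued functional on the span of the roots that separates them. The root on which it is largest gives a contradiction.

So each of the countably many relations (6) holds only on a null subset of $\mathcal U$. By (5), a resonant vector satisfies one of them. Lemma 5.3 now shows that almost every vector in $\mathcal U$ is simple. $\diamond$

For an analytic boundary there is no Galois group to use. In the plane, the coefficients $c_j$ provide a substitute.

**Proposition 5.5.** *A plane domain bounded by an analytic Jordan curve is asymptotically simple.*

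**Proof.** Let $\xi=(\cos\vartheta,\sin\vartheta)$ range over an open arc of regular vectors with distinct critical values, and let a dot denote $d/d\vartheta$. Then
$$x_j=h_j\xi+\dot h_j\dot\xi,\qquad \dot x_j=\rho_j\dot\xi,\qquad\text{where }\ \rho_j=h_j+\ddot h_j.$$
Hence $|\rho_j|=1/|\kappa_j|\ne0$ and $c_j=b_j|\rho_j|^{1/2}$, with $b_j$ constant on the arc. By Lemma 5.3 it is enough to show that only countably many of these vectors are resonant.

Suppose not. Then one choice of $I$ and $(k_j)$ satisfies (5) for uncountably many $\vartheta$. We may assume that the least $k_j$ is $0$, and we give that index the name $0$. The conditions in (5) are linear relations among the $h_j$ and the vanishing of a discriminant. They are analytic in $\vartheta$, so they hold on the whole arc. In particular $h_j=h_0+k_jd$ for an analytic function $d$, and
$$\rho_j=(1+k_js)\rho_0\quad(j\in I),\qquad\text{where }\ s=(d+\ddot d)/\rho_0.$$

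*Suppose that $s$ is constant.* Then $x_j=T_jx_0$, where $T_j$ is an affine map whose linear part is the non-zero scalar $1+k_js$. The connected closed analytic curves $M$ and $T_jM$ share an arc, so they coincide. Comparing diameters gives $1+k_js=\pm1$.

As $I$ has at least three elements, two of the maps, say $T_i$ and $T_j$, have the same linear part. Then $T_iT_j^{-1}$ is a translation preserving the compact set $M$, so it is the identity. Thus $x_i=x_j$, a contradiction.

*Suppose that $s$ is not constant.* On a smaller arc we may use $s$ as the parameter, with $s\ne0$. Shrinking the arc again, we may assume that the polynomial $\sum_{j\in I}b_j|1+k_js|^{1/2}X^{k_j}$ has a multiple root $X(s)\ne0$ that depends analytically on $s$. For $l\in\mathbf Z$ put
$$G_l(s)=\sum_{j\in I}b_j\,|1+k_js|^{1/2}(1+k_js)^l\,X(s)^{k_j}.$$
The root is multiple, so $G_0=G_1=0$. Differentiating, and using $k_js=(1+k_js)-1$, we obtain
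$$s\,G_l'=\bigl(l+\tfrac12\bigr)(G_l-G_{l-1})+\frac{X'}X\,(G_{l+1}-G_l).$$
Hence $G_{l+1}=G_l=0$ implies $G_{l-1}=0$, and so $G_l=0$ for all $l\le1$. But the numbers $1+k_js$ are distinct and non-zero. By Vandermonde's determinant, every term $b_j|1+k_js|^{1/2}X(s)^{k_j}$ then vanishes, which is false. $\diamond$

**Proof of Theorem 5.1.** By Propositions 5.4 and 5.5, both domains are asymptotically simple. By Theorem 4.2 we may assume, after a translation, that they have the same support function $h$.

Choose a vector that is regular for both domains and at which $h$ is differentiable. Its height function has a unique, non-degenerate maximum on each boundary. The same is true for all nearby vectors $\xi$, and on both boundaries the maximum is attained at $\nabla h(\xi)$. The Gauss maps are local diffeomorphisms at these points. So the points $\nabla h(\xi)$ fill an open subset of both $\partial\Omega$ and $\partial\Omega'$.

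Two connected compact analytic hypersurfaces with a common open subset are equal. By the Jordan–Brouwer theorem, $\Omega$ and $\Omega'$ are both the bounded component of the complement of this hypersurface. $\diamond$

## 6. Appendix. Facts about plurisubharmonic functions

The following standard results were used in Section 4.

**(A1)** Let $u_k$ be subharmonic functions on $\mathbf C^n$ that are locally uniformly bounded above. Either they tend to $-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along such a subsequence, $\limsup u_k(\zeta)\le u(\zeta)$ at every point ([H], Theorem 4.1.9).

**(A2)** Let $w$ be the upper limit of a locally uniformly bounded sequence of plurisubharmonic functions on $\mathbf C^n$. Then its upper semicontinuous regularization $w^*$ is plurisubharmonic, and $w=w^*$ outside a pluripolar set (Bedford and Taylor [BT]). A pluripolar subset of $\mathbf C^n$ meets $\mathbf R^n$ in a set of $n$-dimensional measure zero. For this theory see [Kl].

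**(A3)** Let $w\ge0$ be plurisubharmonic on $\mathbf C^n$ and not identically zero, with $w(\lambda\zeta)=|\lambda|w(\zeta)$ for all $\lambda\in\mathbf C$. Then $\log w$ is plurisubharmonic. Indeed, if $t\mapsto\zeta(t)$ is a complex line and $g$ is a polynomial, then
$$|e^{g(t)}|\,w(\zeta(t))=w\bigl(e^{g(t)}\zeta(t)\bigr)$$
is subharmonic. This is the classical criterion for $\log w(\zeta(t))$ to be subharmonic or identically $-\infty$.

## References

[B] G. Bianchi, *The covariogram and Fourier–Laplace transform in $\mathbf C^n$*, Proc. London Math. Soc. 113 (2016), pp. 1–23.

[BLP] R. Benguria, M. Levitin and L. Parnovski, *Fourier transform, null variety, and Laplacian's eigenvalues*, J. Funct. Anal. 257 (2009), pp. 2088–2123.

[BST] L. Brown, B. M. Schreiber and B. A. Taylor, *Spectral synthesis and the Pompeiu problem*, Ann. Inst. Fourier 23 (1973), no. 3, pp. 125–154.

[BT] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), pp. 1–40.

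[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, second edition, Springer-Verlag, 1990.

[K1] T. Kobayashi, *Asymptotic behaviour of the null variety for a convex domain in a non-positively curved space form*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989), pp. 389–478.

[K2] T. Kobayashi, *Bounded domains and the zero sets of Fourier transforms*, in 75 Years of Radon Transform, International Press, 1994, pp. 223–239.

[Kl] M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.

[LG] P. Lelong and L. Gruman, *Entire Functions of Several Complex Variables*, Springer-Verlag, 1986.

[R] J. F. Ritt, *A factorization theory for functions $\sum a_ie^{\alpha_ix}$*, Trans. Amer. Math. Soc. 29 (1927), pp. 584–596.

[RS] J. Rosenblatt and P. D. Seymour, *The structure of homometric sets*, SIAM J. Algebraic Discrete Methods 3 (1982), pp. 343–350.

[S] C. J. Smyth, *Additive and multiplicative relations connecting conjugate algebraic numbers*, J. Number Theory 23 (1986), pp. 243–254.
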